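\documentclass[11pt,a4paper]{amsart}
\usepackage[a4paper,centering,left=3cm,right=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmi}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BA}{\mathbb A}\newcommand{\BB}{\mathbb B}\newcommand{\BC}{\mathbb C}
\newcommand{\BG}{\mathbb G}\newcommand{\BH}{\mathbb H}\newcommand{\BI}{\mathbb I}
\newcommand{\BK}{\mathbb K}\newcommand{\BM}{\mathbb M}\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}\newcommand{\BV}{\mathbb V}\newcommand{\BZ}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}\newcommand{\FH}{\mathfrak H}
\newcommand{\CB}{\mathcal B}\newcommand{\CG}{\mathcal G}\newcommand{\CO}{\mathcal O}
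\newcommand{\CX}{\mathcal X}\newcommand{\one}{\mathds 1}\newcommand{\ii}{\mathrm i}
\newcommand{\rG}{\mathrm G}\newcommand{\rB}{\mathrm B}\newcommand{\rN}{\mathrm N}
\newcommand{\rP}{\mathrm P}\newcommand{\rR}{\mathrm R}\newcommand{\ff}{\mathbf f}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MHS}{MHS}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fil}{Fil}\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\Cl}{Cl}

\title[Non-trivial extensions for Hecke characters]{Non-trivial extensions of Hodge structures for Hecke characters and Eisenstein cohomology of Picard surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 11G40, 14G35; Secondary: 11F75, 11J72, 14C30}
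\keywords{Eisenstein cohomology, mixed Hodge structures, Eichler integrals, $G$-functions}

\begin{document}

\begin{abstract}
Let $\phi$ be a conjugate self-dual Hecke character of an imaginary quadratic field $F$, of odd weight $w$ and sign $-1$. Bajpai and Cavicchi conjectured that the unit Hodge structure has a non-trivial extension of geometric origin by $H_\phi(\frac{w+1}{2})$. For certain characters of weight $-3$ they found a candidate $E_\phi$ in the cohomology of Picard modular surfaces.

We prove the conjecture for every $F$ and every $\phi$. We also prove that $E_\phi$ itself is non-trivial for a positive proportion of the characters of sign $-1$ in every anticyclotomic tower, and for all but finitely many of them in certain towers. Both results rest on an irrationality theorem for Eichler integrals at CM points.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

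A point on an elliptic curve $A$ defines an extension of $\one$ by the Hodge structure $H^1(A)(1)$, and by Abel's theorem this extension splits only if the point is torsion. An arithmetic proof that a Heegner point has infinite order therefore also proves that a mixed Hodge structure does not split. In higher codimension, Abel's theorem is replaced by a conjecture: the injectivity of the Abel--Jacobi map over number fields. Heights and Galois cohomology are then no longer known to control the Hodge structure, and to show that an extension does not split one has to show that a ratio of periods is irrational.

We study this problem for algebraic Hecke characters $\phi$ of an imaginary quadratic field $F$. Let $H_\phi$ be the rank one Hodge structure of $\phi$, with coefficients in $\Qb$, and put $\phi^\perp(x)=\phi(\bar x)^{-1}$. Bajpai and Cavicchi extracted the following statement from the Bloch--Beilinson conjectures.

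\begin{conj}[{\cite[Conjecture 1]{BC}}]\label{conj}
Suppose that $\phi$ has odd weight $w$, that $\phi^\perp=\phi|\cdot|_F^w$, and that $\epsilon(\phi)=-1$. Then $\Ext^1_{\MHS_{\Qb}}(\one,H_\phi(\frac{w+1}{2}))$ contains a non-zero class of geometric origin.
\end{conj}

Fix an integer $k\ge1$. We call $\phi$ \emph{admissible} if it has infinity type $(k,-k-3)$ or $(-k-3,k)$, satisfies $\phi^\perp=\phi|\cdot|_F^{-3}$, and has sign $-1$. The main theorem of~\cite{BC} uses the Eisenstein cohomology of Picard modular surfaces to attach to an admissible $\phi$ a class of geometric origin
\[
E_\phi\in\Ext^1_{\MHS_{\Qb}}(\one,H_\phi(-1)).
\]
It is well defined up to a scalar (Lemma~\ref{null}). Whether $E_\phi$ is non-zero for even one $\phi$ is left open there.

Our first result settles the conjecture.

\begin{thmi}[Theorem~\ref{thm:conj}]\label{A}
Conjecture~\ref{conj} is true. More precisely, for every algebraic Hecke character $\phi$ of $F$ of odd weight $w$, the classes of geometric origin span an infinite-dimensional subspace of $\Ext^1_{\MHS_{\Qb}}(\one,H_\phi(\frac{w+1}{2}))$.
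\end{thmi}

No hypothesis on the sign appears, because $H_\phi$ remembers only the infinity type of $\phi$. The class $E_\phi$ depends on $\phi$ itself, and its non-triviality is a finer question. For a finite set of primes $\Sigma$ and an integer $N_0\geq1$, let $\mathcal C(\Sigma,N_0)$ be the set of admissible characters whose conductor away from $\Sigma$ divides $N_0$. If $\Sigma\neq\emptyset$, it is infinite for suitable $N_0$ (Remark~\ref{infinite}).

\begin{thmi}[Theorem~\ref{thm:picard}]\label{B}
Fix $F$, $k$, $\Sigma$ and $N_0$.
\begin{enumerate}
\item There is a finite set $\CX$ of ring class characters, depending only on $F$ and $\Sigma$, with the following property. For all but finitely many $\phi\in\mathcal C(\Sigma,N_0)$ there is $\rho\in\CX$ such that $\phi\rho$ is admissible, has the same conductor as $\phi$, and satisfies $E_{\phi\rho}\ne0$.
\item Suppose that $\Sigma=\{p\}$, that every root of unity of norm one in $F\otimes\BQ_p$ lies in $F$, and that $2k+3$ is prime to the class number $h_F$. Then $E_\phi\neq0$ for all but finitely many $\phi\in\mathcal C(\{p\},N_0)$.
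\end{enumerate}
\end{thmi}

By (1), if $\mathcal C(\Sigma,N_0)$ is infinite and is ordered by conductor, then $E_\phi\ne0$ for a positive proportion of its members. Every $F$ has a prime $p$ as in (2): any ramified $p\ge5$ will do, and so will $p=2$ for the remaining discriminants $-3,-4,-8,-24$.

Both theorems are deduced from a Diophantine result. For a cusp form $f$ of weight $n+2$ and $\tau$ in the upper half-plane $\FH$, put
\[
\tilde f(\tau)=\int_\tau^{\ii\infty}f(z)(z-\tau)^n\,dz .
\]

\begin{thmi}[Theorem~\ref{thm:dioph}]\label{C}
Let $n\ge0$, $r\ge1$ and $m=2r+6$. Let $f_1,\dots,f_m$ be linearly independent cusp forms of weight $n+2$ on a congruence subgroup, with algebraic Fourier coefficients. Let $\BK_0\subset\BC$ be a number field and $\tau_1\in F\cap\FH$. Then, for every large enough integer $c$, the numbers $\tilde f_1(c\tau_1),\dots,\tilde f_m(c\tau_1)$ span a $\BK_0$-vector space of dimension greater than $r$.
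\end{thmi}

\subsection{Ideas of the proofs}
The algebraic number $1/j(c\tau_1)$ has height $O(\log c)$ and degree roughly $c$, and it is exponentially small in $c$ at one archimedean place. That place carries only a small fraction of the height, so the usual estimates for values of $G$-functions do not apply. We turn the large degree to our advantage. A Wronskian that vanishes at the point also vanishes at all its conjugates, so an auxiliary function can have only a small multiplicity there. We may then impose few conditions at the cusp, and Siegel's lemma gives an auxiliary polynomial of very small height. This proves Theorem~\ref{C}. Theorem~\ref{A} follows by looking at the cohomology of a modular curve relative to a CM point.

For Theorem~\ref{B} we embed the Picard surface in a Shimura variety for $\SU(2,2)$. The cusps of the surface become CM points on the modular curves at the boundary of the larger variety. Capping off cycles along these curves shows that, if the relevant classes $E_\phi$ vanish, then certain weighted sums of Eichler integrals lie in a fixed finite-dimensional space. We then choose theta series for which all terms of the sum are positive multiples of a single value $\tilde f(c^2\tau_0)$, where $\tau_0\in F\cap\FH$ is fixed. The hypothesis $\epsilon(\phi)=-1$ is what makes these theta series non-zero.

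\subsection{What remains open}
The program of~\cite{BC} aims at $E_\phi\neq0$ for \emph{every} admissible $\phi$ with $L'(\phi,-1)\neq0$. We do not prove this. Our method needs a large conductor, it does not involve $L'(\phi,-1)$, and we do not make the exceptional sets explicit. Nor can we remove the twist $\rho$ in general. That would require a version of Theorem~\ref{C} for sums over several CM points, only one of which is near a cusp.

\subsection{Related work}
The construction of $E_\phi$ goes back to Harder~\cite{Har87,Har93}. Bella\"iche and Chenevier~\cite{BCh04} obtained non-split Galois extensions for characters of sign $-1$ by $p$-adic deformation.

The closest results on cycles are those of Schoen~\cite{Sch86}, Bertolini, Darmon, Lilienfeldt and Prasanna~\cite{BDLP21}, and Lilienfeldt~\cite{Lil24}. They express Abel--Jacobi images of Heegner cycles and their generalisations as Eichler integrals, and they use CM points near a cusp. We take both ideas from them. Their analytic estimates show that the images have large or infinite order; an \'etale argument then gives infinite order in the Chow group, but not in the intermediate Jacobian. Burungale~\cite{Bur20} proves non-vanishing in anticyclotomic towers for the $p$-adic Abel--Jacobi map. We know of no earlier case of Conjecture~\ref{conj} for an infinity type $(a,b)$ with $|a-b|>1$.

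The proof of Theorem~\ref{C} belongs to Siegel's method for $G$-functions, as developed in~\cite{Bom81,CC85,And89}. Its zero estimate is of Shidlovsky's type (compare~\cite{BB85}), and bounding a multiplicity by counting conjugates is an idea of Thue. Baldi, Binyamini and Urbanik~\cite{BBU} also use many functions to eliminate a bounded number of unknown periods. They produce Hodge generic algebraic points, whereas our points have to be CM. The use of Galois conjugation in anticyclotomic towers is Rohrlich's~\cite{Roh84}, and capped cycles appear in a related setting in~\cite{FM14}.

\subsection{Structure of the article}
Section~\ref{se:prel} fixes notation and recalls the definition of $E_\phi$. Theorem~\ref{C} is proved in Section~\ref{se:dioph} and Theorem~\ref{A} in Section~\ref{se:conj}. Section~\ref{se:periods} relates the boundary cohomology of Picard surfaces to Eichler integrals, and Section~\ref{se:theta} brings in the sign. Theorem~\ref{B} is proved in Section~\ref{se:main}.

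\section{Preliminaries}\label{se:prel}

We collect here our conventions and the facts from~\cite{BC} that we use.

\subsection{Basic notations and conventions}\label{basic}
We have $F=\BQ(\sqrt d)\subset\Qb\subset\BC$, where $d$ is the discriminant, and we put $\tau_0=\sqrt d\in\FH$. We write $\omega_{F|\BQ}$ for the quadratic character, $\mu_F$ for the roots of unity, $\BI_{F,f}$ for the finite id\`eles and $|\cdot|_F$ for the idelic norm. For a prime $\ell$, let $F_\ell=F\otimes\BQ_\ell$ and $\CO_\ell=\CO_F\otimes\BZ_\ell$.

As in~\cite{BC}, $\phi$ has infinity type $(a,b)$ if $\phi_\infty(z)=z^{-a}\bar z^{-b}$. Its finite part, also written $\phi$, then sends $x\in F^\times$ to $x^a\bar x^b$. The group $\Gal(\Qb|F)$ acts on the characters of a given type through their finite parts. The unitary part of $\phi$ is written $\phi_u$.

Given $n\ge0$, we fix a unitary Hecke character $\psi$ with $\psi_\infty(z)=(z/|z|)^{n+1}$ whose conductor divides a split prime $\mathfrak l$. It exists as soon as $\mu_F$ injects into $(\CO_F/\mathfrak l)^\times$. Its theta series $\theta_\psi$ is a newform of weight $n+2$ and of level dividing $|d|N\mathfrak l$.

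All cusp forms are on congruence subgroups. For a cusp form $f$ of weight $n+2$, let $\Lambda(f)\subset\BC$ be the $F$-span of the periods $\int_a^{\ii\infty}f(z)z^\nu dz$, for $a\in\BQ$ and $0\le\nu\le n$. It is finite-dimensional, since spaces of modular symbols are.

\subsection{Hodge structures with coefficients}
The category $\MHS_{\Qb}$ is obtained from the category $\MHS$ of rational mixed Hodge structures by extending scalars in the morphisms and adding images of projectors. An object is \emph{of geometric origin} if it lies in the Tannakian subcategory generated by Hodge realizations of motives~\cite[\S\S2.9, 3.2]{BC}. We only use subquotients of tensor constructions on the relative cohomology of varieties over finite extensions of $F$, which are also varieties over $F$.

For $n\geq0$, let $\BH_n$ be the rational Hodge structure with underlying space $F$ in which the two factors of $F\otimes\BC$ have types $(n,-n-1)$ and $(-n-1,n)$. Let $\phi$ have infinity type $(a,b)$ with $|a-b|=2n+1$. The Hodge type of $H_\phi$ at an embedding of its field of coefficients depends only on the restriction of that embedding to $F$. So $H_\phi(\frac{w+1}2)$ is one of the two summands of $\BH_n$ in $\MHS_{\Qb}$, and
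\begin{equation}\label{ext}
\Ext^1_{\MHS_{\Qb}}\bigl(\one,H_\phi(\tfrac{w+1}{2})\bigr)=\Ext^1_{\MHS}(\one,\BH_n)\otimes_F\Qb
\end{equation}
for one of the two embeddings of $F$.

\subsection{Root numbers}\label{roots}
Let $\eta$ be a unitary Hecke character of $F$ whose restriction to the id\`eles of $\BQ$ is $\omega_{F|\BQ}$. The unitary part of an admissible character is an example. Fix a non-trivial character $\mathbf e$ of $\BA_F/(F+\BA)$. Then $\epsilon(\eta)$ is the product over the places of $\BQ$ of the signs $\epsilon_v(\eta)=\epsilon(\frac12,\eta_v,\mathbf e_v)$. The sign is $1$ at split primes, and if $\eta_\infty(z)=(z/|z|)^\nu$ then $\epsilon_\infty(\eta)$ depends only on the sign of $\nu$ (\cite[Prop.~5.1]{GGPa}, \cite[Prop.~2.1]{GGPb}).

\begin{lemma}\label{stable}
Let $\rho$ be a fixed ring class character and $p$ a prime. If the conductor of $\eta_p$ is large enough, then $\epsilon_p(\eta\rho)=\epsilon_p(\eta)$.
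\end{lemma}

\begin{proof}
We may assume that $p$ does not split. Let $a$ be the conductor exponent, and choose $y$ with $\eta_p(1+x)=\mathbf e_p(yx)$ for all $x$ of valuation at least $a/2$. By~\cite[Lemme~4.16]{Del73}, $\epsilon_p(\eta\rho)=\rho_p(y)^{-1}\epsilon_p(\eta)$ for large $a$. Conjugation inverts both $\eta_p$ and $\mathbf e_p$, so $\bar y$ has the same property as $y$. Hence $y/\bar y$ is close to $1$. So $y$ is close to $1$ in $F_p^\times/\BQ_p^\times$, and $\rho_p(y)=1$.
\end{proof}

\subsection{The extensions $E_\phi$}\label{picard}
Let $V$ be a hermitian space over $F$ of signature $(2,1)$; any two are similar. Put $\rG=\GU(V)$ and $\rG'=\SU(V)$. In a basis $e_1,e_2,e_3$ in which the form is antidiagonal, the upper triangular Borel subgroup $\rB'$ of $\rG'$ is the product of its unipotent radical $\rN'$, with Lie algebra $\mathfrak n'$, and of the torus of elements
\[
t(a)=\diag(\bar a,\ a/\bar a,\ a^{-1}).
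\]
After conjugating $V$ if necessary, the symmetric domain is the ball $\BB$ of negative lines in $V\otimes_F\BC$, and the tautological line lies in $\Fil^1$.

Conjugation of coefficients exchanges the two admissible infinity types and the two local systems used in~\cite{BC}. \emph{From now on, admissible characters have type $(-k-3,k)$.} The local system is then the $F$-space $M$ of homogeneous polynomials of degree $k$ on $V$. As a rational variation of Hodge structure it has weight $k$ and is isomorphic to $\Sym^k_FV$.

For a neat compact open subgroup $K\subset\rG'(\BA_f)$, put $\Gamma=K\cap\rG'(\BQ)$ and $S_\Gamma=\Gamma\backslash\BB$. The cusps are indexed by $\rB'(\BQ)\backslash\rG'(\BA_f)/K$, and each contributes a copy of $H^2(\mathfrak n',M)$ to the boundary cohomology $\partial H^2(S_\Gamma,M)$. The element $t(a)$ acts by $a^{-k-3}\bar a^k$ on exactly one line in $H^2(\mathfrak n',M)$. In the limit over $K$, this line gives the summand $\CB$ of boundary cohomology formed by the smooth functions $b:\rG'(\BA_f)\to F$ with
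\[
b(n\,t(a)g)=a^{-k-3}\bar a^k\,b(g)\qquad(n\in\rN'(\BA_f),\ a\in F^\times).
\]
Its Hodge types are $(1,k+2)$ and $(k+2,1)$. Moreover $\CB\otimes_F\Qb=\bigoplus I_\phi$, where $\phi$ runs over all Hecke characters of type $(-k-3,k)$ and $I_\phi$ is the unnormalised induction of $\phi$. See~\cite{Har87} and~\cite[\S4]{BC}.

Now let $\phi$ be admissible. We recall~\cite[\S\S5--7]{BC}. After extending $\phi$ to the torus of $\rG$, one regards $I_\phi$ as a $\rG(\BA_f)$-module in the boundary cohomology of the Shimura varieties of $\rG$, and this module lies in the image of $H^2$. Its local factors are standard modules, so it has a unique irreducible quotient $\pi(\phi)_f$, with multiplicity one. Interior cohomology is semisimple, $H^2_!=\bigoplus\pi_f\otimes H(\pi_f)$. We twist by the inverse of the rank one Hodge structure carried by $I_\phi$; then $H(\pi(\phi)_f)$ becomes $H_\phi(-1)$. At a small enough level $K$, the space $H^2$ thus gives an extension of $I_\phi^K$ by $(H^2_!)^K$. Pulling it back along $\Psi\in I_\phi^K$ and pushing it out along a non-zero linear form on $\pi(\phi)_f^K$ gives the extension $E_\phi(\Psi)$ of~\cite[Theorem~7.1]{BC}.

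\begin{defi}
Let $\CB_0\subset\CB$ be the $F$-subspace of classes that are restrictions of elements of $H^2(S_\Gamma,M)\cap\Fil^1$ for some $\Gamma$. A Hecke character $\phi$ of type $(-k-3,k)$ is \emph{null} if $I_\phi\subset\CB_0\otimes_F\Qb$.
\end{defi}

The set of null characters is stable under $\Gal(\Qb|F)$.

\begin{lemma}\label{null}
Let $\phi$ be admissible. There is a class $E_\phi$, independent of the level, such that $E_\phi(\Psi)=\lambda(\Psi)E_\phi$ for a non-zero linear form $\lambda$ on $I_\phi^K$. If $E_\phi=0$, then $\phi$ is null.
\end{lemma}

\begin{proof}
The extensions of $I^K_\phi$ by $(H^2_!)^K$, for varying $K$, define a $\rG(\BA_f)$-equivariant map
\[
I_\phi\longrightarrow\bigoplus\pi_f\otimes\Ext^1(\one,H(\pi_f)).
\]
The target is semisimple, so the map is the projection onto $\pi(\phi)_f$ tensored with a class $E_\phi$. This proves the first claim.

If $E_\phi=0$, then at each level $I_\phi^K$ lifts to $H^2$ by a morphism in $\MHS_{\Qb}$. Such a morphism is induced by a $\Qb$-linear combination of morphisms of rational Hodge structures whose source has types $(1,k+2)$ and $(k+2,1)$. Their images consist of rational classes in $\Fil^1$. Restricting to the neutral component shows that $\phi$ is null.
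\end{proof}

\section{Eichler integrals at CM points}\label{se:dioph}

This section proves Theorem~\ref{C}. It uses no Hodge theory.

\subsection{Algebraic independence and a zero estimate}

\begin{lemma}\label{indep}
Let $f_1,\dots,f_m$ be linearly independent cusp forms of weight $n+2$ on $\Gamma\subset\SL_2(\BZ)$, and let $\tau'\in\BC$. The functions $\tau\mapsto\int_{\ii\infty}^\tau f_i(z)(z-\tau')^ndz$ are algebraically independent over $\BC(j)$.
\end{lemma}

\begin{proof}
Put $\mathcal P=\Sym^n\BC^2$ and $I_i(\tau)=\int_{\ii\infty}^\tau f_i(z)\binom z1^ndz$. Our functions are $\lambda(I_i)$ for a non-zero linear form $\lambda$ on $\mathcal P$. We have $I_i(\gamma\tau)=\gamma I_i(\tau)+c_i(\gamma)$ for cocycles $c_i$. Let $\CG$ be the Zariski closure of the resulting image of $\Gamma$ in $\mathcal P^m\rtimes\SL_2$. It surjects onto $\SL_2$, so $\CG\cap\mathcal P^m$ is a subrepresentation.

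If this subrepresentation were proper, it would be killed by a non-zero map $(v_i)\mapsto\sum a_iv_i$. Then $\sum a_ic_i$ would extend to an algebraic cocycle of $\SL_2$, and so be a coboundary. This contradicts the injectivity of the Eichler--Shimura map. Hence $\CG\supset\mathcal P^m$.

Suppose that $P(j(\tau),(\lambda I_i(\tau))_i)=0$ identically. Replace $\tau$ by $\gamma\tau$ and pass to the Zariski closure. We get $P(j(\tau),(\lambda(I_i(\tau)+v_i))_i)=0$ for all $(v_i)\in\mathcal P^m$, so $P=0$.
\end{proof}

\begin{lemma}\label{zero}
Let $\mathbf y'=A\mathbf y$ be a differential system of size $n_1$ over $\BK_0(x)$. Let $\xi$ be an algebraic number of degree $D$ over $\BK_0$ that is not a pole of $A$. There is a constant $C_A$ with the following property. For every row $\mathbf p\in\BK_0[x]^{n_1}$ of degree at most $N$, and every solution $\mathbf y$ holomorphic at $\xi$, the function $\mathbf p\mathbf y$ either is zero or vanishes at $\xi$ to order at most $n_1N/D+C_A$.
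\end{lemma}

\begin{proof}
Put $\nabla\mathbf p=\mathbf p'+\mathbf pA$, and suppose that $\mathbf p\mathbf y\ne0$ has order $s$ at $\xi$. The span $\mathcal N$ of the $\nabla^\nu\mathbf p$ over $\BK_0(x)$ has a basis $\mathbf p,\dots,\nabla^{\mu-1}\mathbf p$ with $\mu\le n_1$. Let $\CO$ be the local ring of $\BK_0[x]$ at $\xi$, and let $\mathbf b_1,\dots,\mathbf b_\mu$ be a basis of $\mathcal N\cap\CO^{n_1}$.

This module is stable under $\nabla$. So the non-zero vector $\mathbf z=(\mathbf b_i\mathbf y)_i$ satisfies a system that is regular at $\xi$, and therefore $\mathbf z(\xi)\neq0$. Write $\nabla^\nu\mathbf p=\sum_iB_{\nu i}\mathbf b_i$ for $\nu<\mu$. The vector $B\mathbf z=((\mathbf p\mathbf y)^{(\nu)})_\nu$ has order at least $s-\mu+1$, hence so does $\det B$, and hence so does every maximal minor of the matrix $(\nabla^\nu\mathbf p)_{\nu<\mu}$.

After clearing denominators, a non-zero minor is a polynomial over $\BK_0$ of degree at most $\mu N+C$, where $C$ depends only on $A$. It has the same order at all $D$ conjugates of $\xi$. Thus $D(s-\mu+1)\le\mu N+C$.
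\end{proof}

We write $h$ for the absolute logarithmic Weil height. The height of a finite family $(a_i)$ is that of the point $(1:(a_i))$. We use the following theorem of D.~and G.~Chudnovsky (\cite{CC85}, \cite[Ch.~VI]{And89}). Let $\mathbf y'=A\mathbf y$ be a system over $\BK_0(x)$ with a solution whose entries are $G$-functions, linearly independent over $\Qb(x)$. Let $\Delta\neq0$ be a polynomial such that $\Delta A$ is polynomial, and define $A_\nu$ by $\mathbf y^{(\nu)}=A_\nu\mathbf y$. Then the coefficients of the polynomial matrices $\Delta^\nu A_\nu/\nu!$, for $\nu\le s$, have a common denominator at most $C^s$.

By the recursion $A_{\nu+1}=A_\nu'+A_\nu A$, these matrices have degree at most $Cs$, and all conjugates of their coefficients are at most $C^s$. So if $\xi$ is algebraic, $\Delta(\xi)\neq0$, and $\mathbf y$ is a solution with $\mathbf y(\xi)$ algebraic, then
\begin{equation}\label{galochkin}
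h\bigl((\mathbf y^{(\nu)}(\xi)/\nu!)_{\nu\le s}\bigr)\le Cs(1+h(\xi))+h(\mathbf y(\xi)),
\end{equation}
where $C$ depends only on the system and on $\Delta$.

\subsection{The irrationality theorem}

\begin{thm}\label{thm:dioph}
Under the hypotheses of Theorem~\ref{C}, we have $\dim_{\BK_0}\sum_i\BK_0\tilde f_i(c\tau_1)>r$ for all large integers $c$.
\end{thm}

\begin{proof}
Replacing $f_i(\tau)$ by $f_i(N_1\tau)$ and $\tau_1$ by $\tau_1/N_1$ for a suitable $N_1$, we may assume that the forms are on $\Gamma_1(N_1^2)$. Put $q=e^{2\pi\ii\tau}$. After scaling the forms and enlarging $\BK_0$, we have $f_i=\sum_{\mu\ge1}a_{i\mu}q^\mu$, where the $a_{i\mu}$ are integers of $\BK_0$ whose conjugates grow polynomially in $\mu$.

We fix a large $c$, and then let an integer $N$ tend to infinity. The letter $C$ denotes positive constants independent of $c$ and $N$. Terms $O(1)$ and $o(N)$ may depend on $c$. Put
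\[
l=\lceil\log c\rceil,\qquad T=l^{r+2}N,\qquad s=\lfloor N/l^2\rfloor .
\]

\emph{Step 1: the point.} Put $x=1/j\in q+q^2\BZ[[q]]$, $\tau_c=c\tau_1$, $x_c=x(\tau_c)$ and $D=[\BK_0(x_c):\BK_0]$. The order attached to $\tau_c$ has conductor between $c/C$ and $Cc$. Its elliptic curve is linked to a fixed one by an isogeny of degree $c$. The class number formula for orders, Faltings' bound for heights under isogeny, and the comparison of heights in~\cite[Prop.~2.1]{Sil86} give
\begin{equation}\label{point}
\sqrt c\le D\le Cc\log l,\qquad h(x_c)\le Cl .
\end{equation}

\emph{Step 2: the functions.} Put $L=2\pi\ii(\tau-\tau_c)$ and $Y_i=\int_{\ii\infty}^\tau f_iL^n\,dq/q$. Then $Y_i(\tau_c)=-(2\pi\ii)^{n+1}\tilde f_i(\tau_c)$, and
\begin{equation}\label{qexp}
Y_i=\sum_{\nu=0}^n(-1)^\nu\frac{n!}{(n-\nu)!}L^{n-\nu}\sum_{\mu\ge1}\frac{a_{i\mu}}{\mu^{\nu+1}}q^\mu .
\end{equation}

The functions $E_4^{1/4}={}_2F_1(\frac1{12},\frac5{12};1;1728x)$ and $\tau E_4^{1/4}$ solve the same irreducible hypergeometric equation in $x$. Let $u$ be the solution with $u(x_c)=0$ and $u'(x_c)=1$. Then $LE_4^{1/4}=\Omega u$ for some $\Omega\in\BC^\times$. The series
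\[
g_i=f_iE_4^{-n/4}(q\,dx/dq)^{-1}\in\BK_0[[x]]
\]
are algebraic over $\BK_0(x)$, because their fourth powers are modular functions. Near $x_c$ we have
\begin{equation}\label{local}
Y_i=Y_i(\tau_c)+\Omega^nW_i,\qquad W_i=\int_{x_c}^xg_iu^n\,dx .
\end{equation}
By Lemma~\ref{indep}, the $W_i$ are algebraically independent over $\BC(x)$.

Let $\gamma_1=1,\gamma_2,\dots\in\BK_0[[x]]$ be a basis of $\BK_0(x,g_1,\dots,g_m)$ over $\BK_0(x)$. Choose a non-zero polynomial $\Delta$, independent of $c$, such that the hypergeometric equation has coefficients in $\BK_0[x,1/\Delta]$, and such that the span of the $\gamma_\kappa$ over this ring is a differential ring containing the $g_i$. For large $c$ we have $\Delta(x_c)\neq0$, and the Taylor coefficients of the $W_i$ at $x_c$ lie in a number field $\BK\supset\BK_0(x_c)$ of degree at most $CD$.

Apply~\eqref{galochkin} to $(\gamma_\kappa)_\kappa$ and to $(u,u')$. Forming the products $g_iu^n$ multiplies the bound by a constant. Integrating adds at most $\log\operatorname{lcm}(1,\dots,s)\le Cs$. So the Taylor coefficients at $x_c$ of all the $W_i$, up to order $s$, form a family of height
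\begin{equation}\label{hW}
h_s(W)\le Cls+O(1).
\end{equation}

\emph{Step 3: the auxiliary function.} We look for a non-zero $P\in\BZ[x,Y_1,\dots,Y_m]$, of degree less than $N$ in $x$ and homogeneous of degree $l$ in the $Y_i$, such that
\[
\Phi(L,q):=P(x,Y_1,\dots,Y_m)\equiv0\pmod{q^T}\quad\text{in }\BK_0[L][[q]].
\]
Here $Y_i$ is given by~\eqref{qexp}, with $L$ treated as an indeterminate.

There are at least $l^{m-1}N/C=l^{2r+5}N/C$ unknowns and at most $ClT=Cl^{r+3}N$ equations over $\BQ$. Multiplication by $\operatorname{lcm}(1,\dots,T)^{(n+1)l}$ makes the coefficients of the equations integral, and Cauchy's inequality then bounds them by $e^{ClT}$. Siegel's lemma gives a solution with
\begin{equation}\label{siegel}
\log\|P\|\le C\,\frac{(lT)^2}{l^{2r+5}N}=ClN ,
\end{equation}
where $\|P\|$ is the largest absolute value of a coefficient.

Fix a small $q_0>0$, independent of $c$. The Schwarz lemma gives
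\[
|\Phi(L,q)|\le e^{ClN}(|q|/q_0)^T\qquad(|L|\le1,\ |q|\le q_0).
\]
On the disc $|x-x_c|\le|x_c|/2$ we have $|L|\le1$ and $\log|q|\le1-2\pi c\operatorname{Im}\tau_1$. Also $\log(2/|x_c|)\le Cc$, and $s\le T/l^3$. By Cauchy's inequality, the Taylor coefficients $\Phi_\nu$ of $\Phi$ at $x_c$ satisfy
\begin{equation}\label{small}
\log|\Phi_\nu|\le-cT/C\qquad(\nu\le s).
\end{equation}

\emph{Step 4: the Taylor coefficients as polynomials.} Suppose that the theorem fails for $c$. Then there are $\theta\in\BC^r$ and linear forms $\beta_i\in\BK_0[X_1,\dots,X_r]$ such that $Y_i(\tau_c)=\Omega^n\beta_i(\theta)$. Define $R_\nu\in\BK[X]$, of degree at most $l$, by
\[
P\bigl(x,\beta_1(X)+W_1,\dots,\beta_m(X)+W_m\bigr)=\sum_{\nu\ge0}R_\nu(X)(x-x_c)^\nu .
\]
By~\eqref{local} and homogeneity, $\Phi_\nu=\Omega^{nl}R_\nu(\theta)$. By~\eqref{point}, \eqref{hW} and~\eqref{siegel}, the family of all coefficients of $R_0,\dots,R_s$ has height at most
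\begin{equation}\label{hR}
\log\|P\|+N(h(x_c)+\log2)+l\,h_s(W)+o(N)\le ClN .
\end{equation}

We claim that the constant polynomial $1$ lies in the span of $R_0,\dots,R_s$. Consider the vector $\mathbf y(X)$ with entries
\[
\gamma_\kappa\,u^a(u')^{a'}\prod_i(\beta_i(X)+W_i)^{\alpha_i},\qquad|\alpha|\le l,\quad a+a'=n(l-|\alpha|).
\]
Since $W_i'=g_iu^n$, it satisfies a system over $\BK_0[x,1/\Delta]$ of size $n_1\le Cl^{m+1}$. This system depends neither on $X$ nor on $N$.

Let $\lambda$ be a linear form on the complex polynomials in $X$ of degree at most $l$, and suppose that it kills $R_0,\dots,R_s$. The vector $\lambda(\mathbf y)$ solves the same system. The series $\sum_\nu\lambda(R_\nu)(x-x_c)^\nu$ equals $\mathbf p\,\lambda(\mathbf y)$, where the row $\mathbf p$ is formed from the coefficients of $P$. By~\eqref{point} we have $n_1/D<1/(2l^2)$, so Lemma~\ref{zero} shows that the series is zero once $N$ is large. On the other hand, the series equals $\lambda(1)P(x,W)$ plus terms of lower degree in $W$. Algebraic independence of the $W_i$ gives $\lambda(1)=0$. This proves the claim.

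\emph{Step 5: conclusion.} Write $1=\sum c_\nu R_\nu$, using at most $(l+1)^r$ linearly independent $R_\nu$ with $\nu\le s$. By Cramer's rule and~\eqref{hR}, the $c_\nu\in\BK$ have height at most $Cl^{r+1}N$. So~\eqref{point} gives
\[
\log|c_\nu|\le[\BK:\BQ]\,h(c_\nu)\le Cc\,l^{r+1}N\log l .
\]
Evaluating at $\theta$ and using~\eqref{small}, we obtain
\[
0\le c\,l^{r+1}N\,(C\log l-l/C)+O(1).
\]
For large $c$ the bracket is negative, and letting $N\to\infty$ gives a contradiction.
\end{proof}

\section{Extensions of geometric origin}\label{se:conj}

We now prove Conjecture~\ref{conj}. On a modular curve $Y=\Gamma\backslash\FH$, let $\mathcal V$ be the variation of weight $n$ with fibre $\Sym^n\BQ^2$. For a cusp form $f$ of weight $n+2$, put $\omega_f=f(z)\binom z1^ndz$. The following lemma is classical.

\begin{lemma}\label{cm}
Let $n\ge1$. There is a fine modular curve $Y$ and a rational Hodge substructure $H\subset H^1_!(Y,\mathcal V)$ with an action of $F$, such that $F$ acts on $H^{n+1,0}$ through $F\subset\BC$, and $H^{n+1,0}$ contains $\omega_f$ for some $f\neq0$ with algebraic Fourier coefficients.
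\end{lemma}

\begin{proof}
Take $N_1=|d|N\mathfrak l$ and $\Gamma=\Gamma_0(N_1^2)\cap\Gamma_1(N_1)$. Translation by $1/|d|$ normalises $\Gamma$, so
\[
\mathsf T=\sum_{a\bmod d}\omega_{F|\BQ}(a)\,(\tau\mapsto\tau+a/|d|)^*
\]
is an endomorphism of the rational Hodge structure $H^1_!(Y,\mathcal V)$. It multiplies the $\mu$-th Fourier coefficient of a cusp form by $\omega_{F|\BQ}(\mu)\sqrt d$.

Let $H_0$ be the part of $H^1_!$ attached to the Galois orbit of $\theta_\psi$, old forms included. No inert prime divides $N_1$, so the cusp forms in $H_0^{n+1,0}$ have no non-zero coefficient with $\omega_{F|\BQ}(\mu)=-1$. Put $H=\mathsf T(H_0)$. Then $\mathsf T$ acts on $H^{n+1,0}$ as $\sqrt d$, and on its complex conjugate $H^{0,n+1}$ as $-\sqrt d$. Take $f=\mathsf T\theta_\psi$.
\end{proof}

\begin{thm}\label{thm:conj}
For every $n\geq0$, the classes of geometric origin span an infinite-dimensional subspace of $\Ext^1_{\MHS}(\one,\BH_n)$. By~\eqref{ext}, Theorem~\ref{A} follows.
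\end{thm}

\begin{proof}
We have $\BH_0=H^1(A)(1)$ for an elliptic curve $A$ with complex multiplication by $F$. The case $n=0$ holds because $A(\Qb)$ has infinite rank.

Let $n\ge1$, and take $Y$, $H$ and $f$ from Lemma~\ref{cm}. Let $H'$ be the Hodge structure on $F$ of type $(0,n)$ at the embedding $F\subset\BC$ and $(n,0)$ at the other one. For $\tau\in F\cap\FH$, the formula $\binom ab^n\mapsto(a-b\tau)^n$ defines a morphism $\mathcal V_\tau\to H'$. By pullback and pushout, the sequence
\[
0\to\mathcal V_\tau\to H^1(Y,\{\tau\};\mathcal V)\to H^1(Y,\mathcal V)\to0
\]
gives a class $E(\tau)\in\Ext^1(H,H')$. The middle term is a summand of the cohomology of an open Kuga--Sato variety relative to its fibre over an algebraic point. So $E(\tau)$ is of geometric origin.

We define a homomorphism $\ev:\Ext^1(H,H')\to\BC/\Lambda(f)$. Given an extension, lift $\omega_f$ to its $\Fil^{n+1}$; the lift is unique. Then apply a rational retraction onto $H'$, followed by the multiplication map $F\otimes\BC\to\BC$. Changing the retraction changes the result by an element of $\Lambda(f)$.

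Identify $H^1(Y,\{\tau\};\mathcal V)$ with the space of cocycles $Z^1(\Gamma,\Sym^n\BQ^2)$, and $\mathcal V_\tau$ with the coboundaries. The lift of $\omega_f$ is the cocycle
\[
\gamma\longmapsto\int_\tau^{\gamma\tau}\omega_f=(1-\gamma)\int_\tau^{\ii\infty}\omega_f+\int_{\ii\infty}^{\gamma(\ii\infty)}\omega_f .
\]
The last term lies in $Z^1\otimes_\BQ\Lambda(f)$. Hence $\ev E(\tau)=\pm\tilde f(\tau)$.

Apply Theorem~\ref{thm:dioph} to $f(\tau),f(2\tau),\dots,f(m\tau)$, for every $r$. It shows that the numbers $\tilde f(\tau)$ with $\tau\in F\cap\FH$ span an infinite-dimensional $F$-space. The same is then true modulo $\Lambda(f)$.

Finally, $\Ext^1(H,H')=\Ext^1(\one,\Hom_\BQ(H,H'))$, and $\Hom_\BQ(H,H')$ is the sum of its $F$-linear and $F$-antilinear parts. The map $\ev$ sees only the component $\Hom(H^{n+1,0},H'^{\,0,n})$, which belongs to the $F$-linear part. That part is a finite sum of copies of $\BH_n$. The components of the classes $E(\tau)$ in these copies are of geometric origin, and they span an infinite-dimensional space.
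\end{proof}

\section{Boundary cohomology and Eichler integrals}\label{se:periods}

The aim of this section is to show that classes in $\CB_0$ give relations between Eichler integrals. From now on $n=k+1$.

\subsection{The group $\SU(2,2)$}
Let $\BV=F^4$, with hermitian form
\[
(\bar w_1w_3+\bar w_2w_4-\bar w_3w_1-\bar w_4w_2)/\sqrt d ,
\]
and let $\BG=\SU(\BV)$. Its symmetric domain $\FH_2$ consists of the matrices $Z=(z_{ij})\in M_2(\BC)$ with $(Z-Z^*)/2\ii>0$. The matrix $Z$ corresponds to the negative plane $\{(Z\lambda,\lambda):\lambda\in\BC^2\}$. We write $\tau=z_{22}$ and $u_\tau=(0,\tau,0,1)$.

We take for $V$ the orthogonal complement of $u_{\tau_0}$, with basis $e_1=(1,0,0,0)$, $e_2=u_{\bar\tau_0}$, $e_3=(0,0,1,0)$. Then $\rG'\subset\BG$ and
\[
\BB=\{Z\in\FH_2:\ z_{12}=0,\ \tau=\tau_0\}.
\]
Orthogonal projection onto $V$ embeds $M$ in the space $\BM$ of homogeneous polynomials of degree $k$ on $\BV$.

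Let $\rP\subset\BG$ be the stabiliser of $Fe_1$, and let $\rN\supset\rN'$ be its unipotent radical, with Lie algebra $\mathfrak n$. A Levi subgroup is
\[
\rR=\{(a,g)\in\operatorname{Res}_{F|\BQ}\GL_1\times\GL_2:\ a\bar a=\det g\},
\]
acting by $\bar a$ on $w_1$, by $\bar a^{-1}g$ on $(w_2,w_4)$, and by $a^{-1}$ on $w_3$. It contains $\SL_2$. We have
\[
t(a)=(a,\iota(a)),\qquad\iota(x+y\sqrt d)=\begin{pmatrix}x&-dy\\-y&x\end{pmatrix}.
\]
Indeed, $\iota(a)$ multiplies $\binom{\bar\tau_0}1$ by $a$ and $\binom{\tau_0}1$ by $\bar a$.

\subsection{Theta forms}
For $\xi\in\BQ_{>0}$ and a Schwartz function $\varphi$ on $\BA_{F,f}^2$, put
\[
\omega_{\xi,\varphi}=\sum_{\lambda\in F^2}\varphi(\lambda)\,e^{2\pi\ii\xi\lambda^*Z\lambda}\;w^k\,dw_1\wedge dw_2,\qquad w=(Z\lambda,\lambda).
\]
This is a holomorphic $2$-form on $\FH_2$ with values in $\Sym^k\BC^4$. It is closed, because each term is pulled back from $\BC^2$ by $Z\mapsto Z\lambda$. Let $\Theta$ be the complex span of these forms.

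The group $\BG(\BQ)$ acts on vector-valued forms by $\gamma\omega=\gamma\cdot(\gamma^{-1})^*\omega$. For $\gamma=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ we have
\[
d(\gamma Z)=(ZC^*+D^*)^{-1}dZ\,(CZ+D)^{-1},\qquad\det(ZC^*+D^*)=\det(CZ+D).
\]
So this action corresponds to the action of weight $\det\otimes\Sym^{k+2}$ on the hermitian theta series $\sum\varphi(\lambda)\lambda^{k+2}e^{2\pi\ii\xi\lambda^*Z\lambda}$. By the transformation law of such series~\cite[\S A7]{Shi97}, $\Theta$ is stable under $\BG(\BQ)$, and each of its elements is fixed by a congruence subgroup. By strong approximation, $\Theta$ is a smooth representation of $\BG(\BA_f)$.

As $\operatorname{Im}z_{11}\to\infty$, a form $\omega\in\Theta$ tends exponentially fast to
\[
\omega_\infty=f_\omega(\tau)\,(z_{12},\tau,0,1)^k\,dz_{12}\wedge d\tau .
\]
Here $f_\omega$ is a cusp form of weight $k+3$. For $\omega=\omega_{\xi,\varphi}$ it is
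\begin{equation}\label{binary}
f_\omega(\tau)=\sum_{\mu\in F}\varphi(0,\mu)\,\mu^{k+2}e^{2\pi\ii\xi\mu\bar\mu\tau}.
\end{equation}
The group $\rN(\BQ)$ does not change $f_\omega$. An element $(a,g)\in\rR(\BQ)$ replaces $f_\omega$ by an $F^\times$-multiple of $j(g^{-1},\tau)^{-k-3}f_\omega(g^{-1}\tau)$, where $j(\cdot,\cdot)$ is the usual automorphy factor. So $\rP(\BQ)$ does not change $\Lambda(f_\omega)$.

\begin{defi}
Let $\omega\in\Theta$ be fixed by a neat congruence subgroup $\tilde\Gamma\subset\BG(\BQ)$. We define $\Lambda(\omega)\subset\BC$ as the $F$-span of the periods of $\omega$ on $H_2(\tilde\Gamma\backslash\FH_2,\BM)$ and of the spaces $\Lambda(f_{g\omega})$ for $g\in\BG(\BQ)$.
\end{defi}

Since $\rP(\BQ)\backslash\BG(\BQ)/\tilde\Gamma$ is finite, $\Lambda(\omega)$ is finite-dimensional. It does not depend on $\tilde\Gamma$, and $\Lambda(g\omega)=\Lambda(\omega)$ for all $g\in\BG(\BA_f)$.

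\subsection{The period relation}
For a cusp $g$ of level $K$, let $\vol(g)\in\BQ_{>0}$ be the covolume of $gKg^{-1}\cap\rN'(\BQ)$ in $\rN'(\BR)$, with respect to a fixed rational volume form.

\begin{prop}\label{relation}
Let $\omega\in\Theta$, let $K$ be small enough in terms of $\omega$, and let $\BK_0\supset F$ be a number field. If $b\in\CB_0^K\otimes_F\BK_0$, then
\[
\sum_{g\in\rB'(\BQ)\backslash\rG'(\BA_f)/K}\vol(g)\,b(g)\,\tilde f_{g\omega}(\tau_0)\ \in\ \BK_0\,\Lambda(\omega)
\]
for any choice of representatives $g$.
\end{prop}

\begin{proof}
By linearity we may take $\BK_0=F$. Choose $K$ so that $\Gamma\subset\tilde\Gamma$. Each term depends only on $gK$, so we may take $g\in\rG'(\BQ)$. By averaging over $K$, the class $b$ is the restriction of a class in $H^2(S_\Gamma,M)\cap\Fil^1$. Let $\sigma$ be a locally finite $2$-cycle on $S_\Gamma$, with coefficients in $M$, that is Poincar\'e dual to this class.

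\emph{Step 1: $\int_\sigma\omega=0$.} Restrict $\omega$ to $\BB$ and project its values to $\Sym^k(V\otimes_F\BC)$. The values then lie in the $k$-th power of the tautological line. On $\BB$ we have $dw_1\wedge dw_2=\lambda_1^2\,dz_{11}\wedge dz_{21}$, so the terms with $\lambda_1=0$ disappear. The same holds for all translates of $\omega$. The restriction is therefore a holomorphic cusp form, and it defines a class in $\Fil^{k+2}H^2_c$. The Poincar\'e pairing takes values in $\BQ(-k-2)$, so this class is orthogonal to $\Fil^1H^2$.

\emph{Step 2: the ends of $\sigma$.} We call the translations $z_{11}\mapsto z_{11}+\ii y$ \emph{vertical}. They commute with $\rN(\BR)$ and with $\SL_2(\BR)$. We move the cusp $g$ to infinity, which replaces $\omega$ by $g\omega$. There we may take $\sigma$ to be a vertical half-cylinder over a $1$-cycle that is Poincar\'e dual, on the cross-section, to the class $b(g)$.

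The element $t(a)$ acts on $\bigwedge^3\mathfrak n'$ by $(a\bar a)^2$. So the $1$-cycle lies in the line of $H_1(\mathfrak n',M)$ on which $t(a)$ acts by $a^{-k-1}\bar a^{k+2}$. Identify $\mathfrak n'\otimes F$ with the strictly upper triangular matrices in the basis $(e_i)$. Then
\[
z=E_{12}\otimes(e_2^*)^k
\]
is a cycle of this weight, and~\eqref{Qz} below shows that its class is not zero. The fundamental class of the cross-section is $\vol(g)$ times a fixed generator of $\bigwedge^3\mathfrak n'$. Hence, up to a constant in $F^\times$ independent of $g$, the $1$-cycle has class $\vol(g)b(g)z$.

\emph{Step 3: integration along fibres.} Let $\Gamma_{\rN}$ and $\Gamma_1$ be the intersections of $g\tilde\Gamma g^{-1}$ with $\rN$ and with $\SL_2$, and put $f=f_{g\omega}$. The map $\tau:\Gamma_{\rN}\backslash\FH_2\to\FH$ is a fibre bundle with fibre $\Gamma_{\rN}\backslash\rN(\BR)\times\BR_{>0}$. By the theorem of Nomizu and van Est, the first homology of a fibre with coefficients in $\BM$ is $H_1(\mathfrak n,\BM)$.

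On a fibre, the $1$-form $(z_{12},\tau,0,1)^kdz_{12}$ is closed and $\rN(\BR)$-equivariant. Its integral over a class $y=\sum X_i\otimes p_i$ can thus be computed at $z_{12}=0$. It equals
\[
Q_y(\tau)=\sum_i\ell_i(\tau)\,p_i(u_\tau),\qquad\text{where }X_iu_\tau=\ell_i(\tau)e_1 .
\]
This is a polynomial over $F$ of degree at most $k+1$. For our class $z$ it is
\begin{equation}\label{Qz}
Q_z(\tau)=e_2^*(u_\tau)^{k+1}=\Bigl(\frac{\tau-\tau_0}{\bar\tau_0-\tau_0}\Bigr)^{k+1}.
\end{equation}

\emph{Step 4: the caps.} By Kostant's theorem, $H_1(\mathfrak n,\BM)\simeq\Sym^{k+1}\oplus\Sym^1$ as a representation of $\SL_2$. Its $\Gamma_1$-coinvariants are therefore zero, and we can write $z=\sum_i(y_i-\gamma_iy_i)$ with $\gamma_i\in\Gamma_1$.

Represent $y_i$ by a cycle in the fibre over $\tau_0$. Its translate by $\gamma_i$ lies over $\gamma_i\tau_0$, and it has the same image modulo $\Gamma_1$. Transport this translate back to $\tau_0$ along a path. Adding up the resulting cylinders, and a suitable chain in the fibre over $\tau_0$, we obtain a compact $2$-chain $\kappa_g$ whose boundary is a given cycle of class $z$. The form $(g\omega)_\infty$ vanishes on fibres. So, with universal signs,
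\[
\int_{\kappa_g}(g\omega)_\infty=\pm\sum_i\int_{\tau_0}^{\gamma_i\tau_0}fQ_{\gamma_iy_i}\,d\tau\equiv\mp\int_{\tau_0}^{\ii\infty}fQ_z\,d\tau\pmod{\Lambda(f)} .
\]
For the congruence, break the path at $\ii\infty$ and $\gamma_i(\ii\infty)$, and use $\gamma_i^*(fQ_{\gamma_iy_i}d\tau)=fQ_{y_i}d\tau$. By~\eqref{Qz}, the last integral is $(\bar\tau_0-\tau_0)^{-k-1}\tilde f(\tau_0)$.

Now truncate $\sigma$ at height $y$, and close each end with the vertical translate of the appropriate multiple of $\kappa_g$. We obtain compact cycles on $\tilde\Gamma\backslash\FH_2$ whose homology class does not depend on $y$. The period of $\omega$ on this class lies in $\Lambda(\omega)$. Letting $y\to\infty$ and using Step~1 gives the proposition.
\end{proof}

\section{Theta series associated to Hecke characters}\label{se:theta}

To use Proposition~\ref{relation}, we need forms $\omega$ for which $f_{t(a)\omega}$ depends on $a$ in a prescribed way. We obtain them from $\GL_2$.

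Let $\psi$ be as in Subsection~\ref{basic}, with $n=k+1$, and let $\pi(\psi)$ be its automorphic induction. Let $\Pi=\bigotimes_\ell\pi(\psi)_\ell$ be its space of holomorphic forms of weight $k+3$. These are functions on $(\BC\setminus\BR)\times\GL_2(\BA_f)$ that satisfy
\[
\ff(\gamma\tau,\gamma g)=|\det\gamma|^{-(k+3)/2}j(\gamma,\tau)^{k+3}\,\ff(\tau,g)\qquad(\gamma\in\GL_2(\BQ)).
\]
We write $\ff_g$ for the restriction of $\ff(\cdot,g)$ to the \emph{upper} half-plane. By strong approximation, whether $\ff_g$ vanishes depends only on $g\SL_2(\BA_f)$.

\begin{lemma}\label{lift}
For every $\ff\in\Pi$ there is $\omega\in\Theta$ such that
\[
f_{(a,g)\omega}=|a|_F^{1/2}\,\psi(a)^{-1}\,\ff_g\qquad\text{for all }(a,g)\in\rR(\BA_f).
\]
\end{lemma}

\begin{proof}
The group $\rR(\BA_f)$ is generated by $\SL_2(\BA_f)$ and the elements $(a,\diag(1,a\bar a))$. The former acts on the binary theta series~\eqref{binary} in the usual way. The latter acts on $\lambda$ by $\diag(a^{-1},a)$. An element $A$ of the subgroup $\SL_2(F)$ of the Siegel Levi replaces $\varphi$ by $\varphi\circ A^{-1}$, and by continuity the same holds adelically. So $(a,\diag(1,a\bar a))$ replaces $\varphi(0,\mu)$ by $\varphi(0,a^{-1}\mu)$.

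For $\omega=\omega_{\xi,\varphi}$, the function $\vartheta(a,g)=|a|_F^{-1/2}f_{(a,g)\omega}$ is therefore the theta function of the similitude Weil representation of the quadratic space $(F,\xi\mu\bar\mu)$. It is attached to the Schwartz function $\varphi(0,\cdot)$, which is arbitrary.

The representation $\pi(\psi)$ is the theta lift of $\psi$ (\cite{ST69}, \cite{HK91}). That is, for $(a,g)\in\rR(\BA_f)$ the form $\ff_g$ is a finite sum of integrals $\int\vartheta(ha,g)\psi(ha)\,dh$. Here the $\vartheta$ are as above and independent of $(a,g)$, and $h$ runs over the compact group of norm one classes in $\BI_{F,f}/F^\times$. By smoothness, each integral is $\psi(a)$ times a finite linear combination of translates of $\vartheta$.
\end{proof}

The next lemma shows how the sign enters.

\begin{lemma}\label{sign}
Let $\phi$ be admissible and put $\chi=\psi\phi_u^{-1}$. Let $\ff\in\Pi$ be non-zero, and suppose that $\iota(F_\ell^\times)$ acts on $\ff$ through $\chi_\ell$ for every non-split prime $\ell$. Then $\ff_{\iota(a)}\ne0$ for some $a\in\BI_{F,f}$.
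\end{lemma}

\begin{proof}
Norms from $F$ have index two in the id\`ele class group of $\BQ$, and the element $-1$ at the infinite place represents the other coset. So $(\BC\setminus\BR)\times\iota(\BI_{F,f})$ meets every connected component of the modular curve, at every level. It is therefore enough to show that $\ff(\cdot,\iota(a))$ vanishes on the lower half-plane for all $a$.

Extend $\ff(\cdot,g)$ to a homogeneous function of degree $-k-3$ of the vector $\binom\tau1$, and write
\[
\ff\Bigl(\tbinom{\bar\tau_0}1+z\tbinom{\tau_0}1,\ \iota(a)\Bigr)=\sum_{\nu\ge0}c_\nu(a)z^\nu .
\]
For $x\in F^\times$ we have $c_\nu(xa)=(x/|x|)^{k+3+2\nu}c_\nu(a)$. Hence $c_\nu$ is a finite linear combination of unitary Hecke characters $\chi'$ with $\chi'_\infty(z)=(z/|z|)^{-k-3-2\nu}$.

Suppose that some $\chi'$ occurs. It agrees with $\chi$ at all non-split primes, and its restriction to the id\`eles of $\BQ$ is the central character of $\pi(\psi)$. Up to a constant, $c_\nu$ is the restriction to the torus of an automorphic form in $\pi(\psi)$, obtained from $\ff$ by $\nu$ raising operators and a real translation. So $\pi(\psi)$ has a non-zero toric period against $\chi'^{-1}$. By Waldspurger's theorem (\cite{Wal85}, \cite[Theorem~1.4]{YZZ13}), such a period can be non-zero only if
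\[
L(\tfrac12,\pi(\psi)_F\otimes\chi'^{-1})\neq0 .
\]
One of the two factors of this $L$-value is $L(\frac12,\eta)$, where $\eta=\psi\chi'^{-1}$.

The character $\eta$ restricts to $\omega_{F|\BQ}$ and agrees with $\phi_u$ at all non-split primes. The archimedean exponents of $\eta$ and $\phi_u$ are $2k+5+2\nu$ and $2k+3$, and both are positive. By Subsection~\ref{roots}, $\epsilon(\eta)=\epsilon(\phi)=-1$. Hence $L(\frac12,\eta)=0$, a contradiction.
\end{proof}

\section{Non-triviality of the extensions associated to Hecke characters}\label{se:main}

We now combine Theorem~\ref{thm:dioph} with the last two sections to prove Theorem~\ref{B}.

\subsection{Anticyclotomic towers}
Put $U_\ell=\BQ_\ell^\times\CO_\ell^\times$ if $\ell$ splits, and $U_\ell=F_\ell^\times$ otherwise. The map $a\mapsto a/\bar a$ identifies $U_\ell/\BQ_\ell^\times$ with the group $\CO_\ell^1$ of units of norm one. For a finite set of primes $\Sigma$, let $U^\Sigma$ be the restricted product of the $U_\ell$ for $\ell\notin\Sigma$, and put
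\[
\CG_\Sigma=\BI_{F,f}\Big/F^\times U^\Sigma\prod_{p\in\Sigma}\BQ_p^\times .
\]
By genus theory, $\CG_\emptyset=\Cl_F/\Cl_F[2]$. The kernel of $\CG_\Sigma\to\CG_\emptyset$ is $(\prod_{p\in\Sigma}\CO^1_p)/\mu_F$. We can therefore fix a decomposition of $\CG_\Sigma$ as the product of $\prod_{p\in\Sigma}\BZ_p$ and a finite group. Let $\CX_\Sigma$ be the finite set of characters of $\CG_\Sigma$ that are trivial on $\prod\BZ_p$.

\begin{rmk}\label{infinite}
Let $\phi_0$ satisfy all the conditions for admissibility except perhaps the one on the sign; such characters exist~\cite[\S6.1]{BC}. Take a large inert prime $\ell$, and a character $\rho$ of $\CG_{\{\ell\}}$ of conductor $\ell$. Twisting by $\rho$ changes $\epsilon_\ell$~\cite[Prop.~3.1]{GGPb} and no other local sign. So for every character $\eta$ of $\CG_\Sigma$, one of $\phi_0\eta$ and $\phi_0\eta\rho$ is admissible. If $\Sigma\neq\emptyset$, the set $\mathcal C(\Sigma,N_0)$ is thus infinite for suitable $N_0$.
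\end{rmk}

\begin{lemma}\label{classgroup}
Suppose that $2k+3$ is prime to $h_F$, and let $\phi$ be admissible. Then every twist of $\phi$ by a character of $\CG_\emptyset$ is conjugate to $\phi$ under $\Gal(\Qb|F)$.
\end{lemma}

\begin{proof}
We may assume $h_F>1$, so that $\mu_F=\{\pm1\}$. The values of $\phi$ on $F^\times U^\emptyset$ lie in $\BQ^{\mathrm{ab}}$. Hence $\sigma\mapsto\phi^\sigma/\phi$ is a homomorphism from $\Gal(\Qb|\BQ^{\mathrm{ab}})$ to the dual of $\CG_\emptyset$. To see that it is onto, we must show that an id\`ele $a$ with $x=\phi(a)\in\BQ^{\mathrm{ab}}$ is trivial in $\CG_\emptyset$.

A power of $x$ lies in $F^\times$, so $\sigma\mapsto x^\sigma/x$ defines a class in $H^1(\Gal(\BQ^{\mathrm{ab}}|F),\mu_\infty)$. Since the Galois group is abelian, this cohomology group is killed by $\kappa-1$ for every value $\kappa$ of the cyclotomic character. These elements generate the ideal $2\widehat\BZ$. Therefore $x^2\in F^\times\mu_\infty$.

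If $\mathfrak a$ is the ideal of $a$, then $x$ generates $\mathfrak a^{-k-3}\bar{\mathfrak a}^k$. So $\mathfrak a^{2(2k+3)}$ is principal, and hence so is $\mathfrak a^2$.
\end{proof}

Let $\Sigma\ne\emptyset$. A \emph{deep sequence} is a sequence of admissible characters that have the same restriction to $U^\Sigma$ and whose conductor at each $p\in\Sigma$ tends to infinity. For a product $c$ of positive powers of the primes in $\Sigma$, put
\[
U_p(c)=\BQ_p^\times(1+c^2\sqrt d\,\BZ_p),\qquad U(c)=U^\Sigma\prod_{p\in\Sigma}U_p(c).
\]
The group $U(c)$ is open in $\BI_{F,f}$.

\begin{lemma}\label{galois}
After dropping finitely many terms of a deep sequence, one can attach to each term $\phi$ such an integer $c$, with all exponents tending to infinity, so that the following hold.
\begin{enumerate}
\item For $p\in\Sigma$, the map $y\mapsto\phi_p(1+c^2y\sqrt d)$ is a character of $\BZ_p$ of bounded order. The values of $\phi$ on $F^\times U(c)$ lie in a number field $\BK_0$ independent of $\phi$.
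\item Every Hecke character that agrees with $\phi$ on $F^\times U(c)$ is conjugate under $\Gal(\Qb|F)$ to $\phi\rho$ for some $\rho\in\CX_\Sigma$.
\item Under the hypotheses of Theorem~\ref{B}(2), one can take $\rho=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\phi_0\eta$, where $\phi_0$ is the first term and $\eta$ is a character of $\CG_\Sigma$. Let $\BK_1$ be the number field generated over $F$ by the values of $\phi_0$ and of the characters in $\CX_\Sigma$. Choose $\nu\ge1$ such that the cyclotomic image of $\Gal(\Qb|\BK_1)$ in $\prod_{p\in\Sigma}\BZ_p^\times$ contains $\prod(1+p^\nu\BZ_p)$.

When the exponents of $c$ are large, $U_p(c)/\BQ_p^\times$ maps isomorphically onto an open subgroup of the factor $\BZ_p$ of $\CG_\Sigma$, and $U_p(pc)$ has index $p^2$ in $U_p(c)$. So we can choose $c$ such that $\eta$ has order $p^\nu$ or $p^{\nu+1}$ on $U_p(c)$ for every $p\in\Sigma$. The exponents of $c$ tend to infinity. In the coordinate $y$, the group law on $U_p(c)/\BQ_p^\times$ is $(y+y')/(1+c^4dyy')$. This gives (1).

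A character as in (2) has the form $\phi\eta'$, where $\eta'$ is a character of $\CG_\Sigma$ that is trivial on $U(c)$. On the factor $\BZ_p$, the character $\eta'$ is thus a power of $\eta^{p^\nu}$. So there is $\sigma\in\Gal(\Qb|\BK_1)$ with $\eta^\sigma=\eta\eta'$ on $\prod\BZ_p$. Then $\phi\eta'=\phi^\sigma\rho=(\phi\rho)^\sigma$ for some $\rho\in\CX_\Sigma$.

In (3), the subgroup $\CO_p^1/\mu_F$ of $\CG_{\{p\}}$ is isomorphic to $\BZ_p$. The same argument, applied to this subgroup, shows that $\phi\eta'$ is conjugate to a twist of $\phi$ by a character of $\CG_\emptyset$. Now apply Lemma~\ref{classgroup}.
\end{proof}

\subsection{Construction of test forms}

\begin{prop}\label{test}
Given a deep sequence, there is $\omega\in\Theta$ with the following property. For every $m$ there are a subsequence and linearly independent cusp forms $f_1,\dots,f_m$ with algebraic Fourier coefficients such that, for each $\phi$ in the subsequence, suitable translates $\omega_1,\dots,\omega_m$ of $\omega$ under $\BG(\BA_f)$ satisfy
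\begin{equation}\label{eigen}
\phi(u)\,f_{t(u)\omega_i}(\tau)=|u|_F^2\,c^{k+3}f_i(c^2\tau)\qquad(u\in U(c)).
\end{equation}
\end{prop}

\begin{proof}
Put $\chi=\psi\phi_u^{-1}$. Its restriction to $U^\Sigma$ does not depend on $\phi$. By Lemma~\ref{galois}(1), after passing to a subsequence, neither do the characters $y\mapsto\chi_p(1+c^2y\sqrt d)$ for $p\in\Sigma$.

\emph{Step 1: local vectors.} Since $\psi$ is unramified at all non-split primes, every $\pi(\psi)_\ell$ is an irreducible principal series. We realise it by induction from the upper triangular subgroup $B_\ell$. This subgroup meets $\iota(F_\ell^\times)$ in the centre, and there $\chi_\ell$ is the central character.

Fix a split prime $\ell_0\notin\Sigma$ at which $\psi$ is unramified. Let $\ell\notin\Sigma$. If $\ell$ divides $2d\ell_0$, or if $\psi$ or $\phi$ is ramified at $\ell$, let $v_\ell$ be the vector that is supported on $B_\ell\,\iota(U_\ell)$ and equals $\chi_\ell$ on $\iota(U_\ell)$. Otherwise let $v_\ell$ be the spherical vector. In both cases $\iota(U_\ell)$ acts on $v_\ell$ through $\chi_\ell$.

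For $p\in\Sigma$, let $v_p$ be the vector that is supported on $B_p\left(\begin{smallmatrix}1&0\\\BZ_p&1\end{smallmatrix}\right)$ and takes the value $\chi_p(1+c^2y\sqrt d)$ at $\left(\begin{smallmatrix}1&0\\-y&1\end{smallmatrix}\right)$. It does not depend on $\phi$. Let $g_c\in\SL_2(\BA_f)$ be $\diag(c^{-1},c)$ at the primes of $\Sigma$ and $1$ elsewhere. At $p\in\Sigma$ we have
\[
g_c^{-1}\,\iota(1+c^2y\sqrt d)\,g_c=\begin{pmatrix}1&-c^4dy\\-y&1\end{pmatrix}.
\]
Since $v_p$ is smooth, $\iota(U_p(c))$ acts on $g_cv_p$ through $\chi_p$ for all but finitely many $\phi$. The support of $g_cv_p$ is $B_p\,\iota(U_p(c))$.

All these vectors take algebraic values. So we may scale $\ff=\bigotimes v_\ell\in\Pi$ so that every $\ff_g$ has algebraic Fourier coefficients.

\emph{Step 2: non-vanishing.} Fix one late term $\phi$. At each non-split $p\in\Sigma$, project $g_c\ff$ onto the $\chi_p$-eigenspace of $\iota(F_p^\times)$. Evaluation at $1$ in the induced model shows that the projection is not zero. It is a linear combination of translates of $g_c\ff$ under the torus. Lemma~\ref{sign} therefore gives $a\in\BI_{F,f}$ with $\ff_{\iota(a)g_c}\neq0$, and hence $\ff_{\iota(a)}\neq0$.

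By weak approximation we may assume that $a_p=1$ for $p\in\Sigma$. Replace $\ff$ by $\iota(a)\ff$. Then $\ff_1\neq0$, and $\iota(U(c))$ still acts on $g_c\ff$ through $\chi$, for all late terms $\phi$. Let $\omega$ be the form attached to $\ff$ by Lemma~\ref{lift}.

\emph{Step 3: translates.} Let $\varpi$ be the id\`ele $(\ell_0,1)\in F_{\ell_0}^\times=\BQ_{\ell_0}^\times\times\BQ_{\ell_0}^\times$, and put
\[
\ff^{(i)}=|\varpi^i|_F^{1/2}\psi(\varpi)^{-i}\,\iota(\varpi^i)\ff,\qquad\omega_i=g_c\,t(\varpi^i)\,\omega\qquad(1\le i\le m).
\]
The components of the $\ff^{(i)}$ at $\ell_0$ have disjoint supports, so they are linearly independent.

The ratio of the values of $\psi$ at the two primes above $\ell_0$ is not a unit, so it is not $-1$. Therefore $\pi(\psi)_{\ell_0}$ is irreducible under $\SL_2(\BQ_{\ell_0})$. Keep the other components of $\ff$ fixed, and consider the vectors at $\ell_0$ for which the resulting form vanishes on $\FH\times\{1\}$. They form a proper subspace stable under $\SL_2(\BQ_{\ell_0})$, which must be zero. So the forms $\ff^{(i)}_g$ are linearly independent for every $g\in\SL_2(\BA_f)$.

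Since $\phi=\phi_u|\cdot|_F^{3/2}$, Lemma~\ref{lift} gives
\[
\phi(u)\,f_{t(u)\omega_i}=|u|_F^2\,\ff^{(i)}_{g_c}\qquad(u\in U(c)).
\]
Multiplying $g_c$ by the rational matrix $\diag(c,c^{-1})$ gives an element $g_c'\in\SL_2(\widehat\BZ)$, and
\[
\ff^{(i)}_{g_c}(\tau)=c^{k+3}\,\ff^{(i)}_{g'_c}(c^2\tau).
\]
By compactness, the forms $f_i=\ff^{(i)}_{g'_c}$ are constant along a subsequence.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:picard}
Theorem~\ref{B} holds with $\CX=\bigcup_{\Sigma'\subset\Sigma}\CX_{\Sigma'}$.
\end{thm}

\begin{proof}
Suppose that infinitely many $\phi$ violate (1), or that infinitely many violate (2). There are only finitely many characters of given infinity type and conductor. After shrinking $\Sigma$ and enlarging $N_0$, we therefore find a deep sequence of counterexamples. Attach integers $c$ to it by Lemma~\ref{galois}.

We claim that, for all late terms $\phi$, every Hecke character that agrees with $\phi$ on $F^\times U(c)$ is null. In case (1), Lemma~\ref{stable} shows that $\phi\rho$ is admissible for every $\rho\in\CX_\Sigma$, and it has the same conductor as $\phi$. So $E_{\phi\rho}=0$ by assumption, and $\phi\rho$ is null by Lemma~\ref{null}. In case (2), $\phi$ is null by the same lemma. Null characters are stable under $\Gal(\Qb|F)$, so the claim follows from Lemma~\ref{galois}(2) and (3).

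Take $\omega$ from Proposition~\ref{test}. Choose $r\ge\max(1,\dim_F\Lambda(\omega))$ and put $m=2r+6$. Pass to the subsequence given by the proposition, with its forms $f_1,\dots,f_m$, and let $\phi$ be a late term. Choose $K$ so small that Proposition~\ref{relation} applies to $\omega_1,\dots,\omega_m$, and that the image of $K\cap\rB'(\BA_f)$ in $\BI_{F,f}$ lies in $U(c)\cap\ker\phi$. Define
\[
b(n\,t(a)\kappa)=\phi(a)\qquad\bigl(n\in\rN'(\BA_f),\ a\in F^\times U(c),\ \kappa\in K\bigr),
\]
and let $b$ be zero elsewhere.

Then $b\in\CB^K\otimes_F\BK_0$. It lies in the sum of the $I_{\phi'}$, where $\phi'$ runs over the characters that agree with $\phi$ on $F^\times U(c)$. These are null, so $b\in\CB_0^K\otimes_F\BK_0$.

Every cusp in the support of $b$ has a representative $t(u)$ with $u\in U(c)$. By~\eqref{eigen}, the sum in Proposition~\ref{relation} for the form $\omega_i$ equals
\[
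C_\phi\,\tilde f_i(c^2\tau_0),\qquad C_\phi=c^{-k-1}\sum_u\vol(t(u))\,|u|_F^2>0 .
\]
The constant $C_\phi$ does not depend on $i$, and $\Lambda(\omega_i)=\Lambda(\omega)$. So the numbers $\tilde f_i(c^2\tau_0)$ span a $\BK_0$-space of dimension at most $r$. The forms $f_i$ and the field $\BK_0$ are fixed, while $c\to\infty$. This contradicts Theorem~\ref{thm:dioph}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{And89} Y.~Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{BC} J.~Bajpai and M.~Cavicchi, \emph{Bloch--Beilinson conjectures for Hecke characters and Eisenstein cohomology of Picard surfaces}, arXiv:2203.16435.

\bibitem{BBU} G.~Baldi, G.~Binyamini and D.~Urbanik, \emph{Algebraic Hodge generic points are dense}, arXiv:2606.08882.

\bibitem{BCh04} J.~Bella\"iche and G.~Chenevier, \emph{Formes non temp\'er\'ees pour $\mathrm U(3)$ et conjectures de Bloch--Kato}, Ann. Sci. \'Ecole Norm. Sup. 37 (2004).

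\bibitem{BDLP21} M.~Bertolini, H.~Darmon, D.~Lilienfeldt and K.~Prasanna, \emph{Generalised Heegner cycles and the complex Abel--Jacobi map}, Math. Z. 298 (2021).

\bibitem{BB85} D.~Bertrand and F.~Beukers, \emph{\'Equations diff\'erentielles lin\'eaires et majorations de multiplicit\'es}, Ann. Sci. \'Ecole Norm. Sup. 18 (1985).

\bibitem{Bom81} E.~Bombieri, \emph{On $G$-functions}, in: Recent progress in analytic number theory, vol.~2, Academic Press, 1981.

\bibitem{Bur20} A.~Burungale, \emph{On the non-triviality of the $p$-adic Abel--Jacobi image of generalised Heegner cycles modulo $p$, I: modular curves}, arXiv:1410.0300.

\bibitem{CC85} D.~V.~Chudnovsky and G.~V.~Chudnovsky, \emph{Applications of Pad\'e approximations to Diophantine inequalities in values of $G$-functions}, Lecture Notes in Math. 1135, Springer, 1985.

\bibitem{Del73} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des fonctions $L$}, Lecture Notes in Math. 349, Springer, 1973.

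\bibitem{FM14} J.~Funke and J.~Millson, \emph{The geometric theta correspondence for Hilbert modular surfaces}, Duke Math. J. 163 (2014).

\bibitem{GGPa} W.~T.~Gan, B.~Gross and D.~Prasad, \emph{Symplectic local root numbers, central critical $L$-values, and restriction problems in the representation theory of classical groups}, Ast\'erisque 346 (2012).

\bibitem{GGPb} W.~T.~Gan, B.~Gross and D.~Prasad, \emph{Restrictions of representations of classical groups: examples}, Ast\'erisque 346 (2012).

\bibitem{Har87} G.~Harder, \emph{Eisensteinkohomologie f\"ur Gruppen vom Typ $\GU(2,1)$}, Math. Ann. 278 (1987).

\bibitem{Har93} G.~Harder, \emph{Eisensteinkohomologie und die Konstruktion gemischter Motive}, Lecture Notes in Math. 1562, Springer, 1993.

\bibitem{HK91} M.~Harris and S.~Kudla, \emph{The central critical value of a triple product $L$-function}, Ann. of Math. 133 (1991).

\bibitem{Lil24} D.~Lilienfeldt, \emph{Heegner cycles in Griffiths groups of Kuga--Sato varieties}, Math. Res. Lett. 31 (2024).

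\bibitem{Roh84} D.~Rohrlich, \emph{On $L$-functions of elliptic curves and anticyclotomic towers}, Invent. Math. 75 (1984).

\bibitem{Sch86} C.~Schoen, \emph{Complex multiplication cycles on elliptic modular threefolds}, Duke Math. J. 53 (1986).

\bibitem{ST69} J.~Shalika and S.~Tanaka, \emph{On an explicit construction of a certain class of automorphic forms}, Amer. J. Math. 91 (1969).

\bibitem{Shi97} G.~Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conference Series 93, Amer. Math. Soc., 1997.

\bibitem{Sil86} J.~Silverman, \emph{Heights and elliptic curves}, in: Arithmetic geometry, Springer, 1986.

\bibitem{Wal85} J.-L.~Waldspurger, \emph{Sur les valeurs de certaines fonctions $L$ automorphes en leur centre de sym\'etrie}, Compositio Math. 54 (1985).

\bibitem{YZZ13} X.~Yuan, S.-W.~Zhang and W.~Zhang, \emph{The Gross--Zagier formula on Shimura curves}, Ann. of Math. Studies 184, Princeton Univ. Press, 2013.

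\end{thebibliography}

\end{document}
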